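\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{Pf}{\medskip \noindent {\bf Proof: }}{$\diamondsuit$ \medskip}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Kill}{Kill}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dduzero}{\left.\frac{d}{du}\right|_0}

\begin{document}

\title{A short proof of the Frobenius theorem\\ for Cartan geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Killing field of a Riemannian metric preserves the curvature tensor and all
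its covariant derivatives. Nomizu \cite{nomizu} proved a converse: initial
data satisfying these conditions at one point come from a local Killing field,
provided the metric is real-analytic or the point is \emph{regular}. Gromov's
Frobenius theorem \cite[1.6]{gromov} is a finite-order version for rigid
geometric structures, and it underlies his open-dense and stratification
theorems.

The Frobenius theorem for Cartan geometries is due to Melnick
\cite[3.11, 6.3]{melnick}. It says that \emph{Killing generators} of high
enough order integrate to local Killing fields, everywhere on a compact
analytic geometry and at the regular points of a smooth one. Her proof of the
analytic case rests on a Baker-Campbell-Hausdorff formula for Cartan
connections and a recursion for iterated brackets. In her proof of the smooth
case, Pecastaing \cite{pecastaing} reported a gap. He gave another argument,
valid on an open dense set, which applies the classical Frobenius theorem to a
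distribution on the tangent bundle of the Cartan bundle. Frances
\cite{frances} described this open set by a constant rank condition. One can
also regard Killing fields as parallel sections of a linear connection
\cite{cap} and appeal to the theory of holonomy.

This article derives both cases (\ref{thm.analytic}, \ref{thm.smooth}) from
one criterion, proposition \ref{prop.criterion}: \emph{a tangent vector has
just one possible Killing extension, and that extension is Killing as soon as
it annihilates the curvature function.} The reason is that, in exponential
coordinates, the Cartan connection solves a linear ODE in which the geometry
appears only through the curvature. The criterion is verified by a Taylor
series in the analytic case and by a second linear ODE in the smooth case. No
iterated brackets are computed, and no theorem on integrability of
distributions or on holonomy is used. Beyond calculus on manifolds, the proof
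needs only basic facts on ODEs and the identity theorem in one variable.

One point in the smooth statement needs correction. In \cite[6.3]{melnick}, a
single order is asserted to suffice on each component of the regular set. This
is false, as example \ref{ex.order} shows. We prove the theorem at every
regular point, with a single order on each compact set of regular points, and
with order $\dim G$ on an open dense set. The analytic statement is proved as
it stands in \cite{melnick}.

Several ingredients are borrowed. Lemma \ref{lemma.cartan} is \'E.~Cartan's
structure equation in polar coordinates (see \cite[I.8]{helgason} for affine
connections), and the criterion is an infinitesimal form of his theorem that
curvature along geodesics determines a metric. The candidate Killing field,
the dimension count in lemma \ref{lemma.order}, and the ODE in proposition
\ref{prop.smooth} occur in \cite{melnick}, which follows \cite{nomizu}.
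Identity (\ref{eqn.transport}) is familiar from control theory
\cite{hermann.krener}. The bound on the order comes from Singer's
stabilization argument \cite{singer}; the bound in \cite{pecastaing} is
$\dim G + 1$. The simplification lies in using the criterion for the
integration step.

\begin{definition}
Let $P$ be a closed subgroup of a Lie group $G$. A \emph{Cartan geometry}
$(M,B,\omega)$ modeled on $G/P$ consists of a principal $P$-bundle
$\pi : B \rightarrow M$ and a $1$-form $\omega$ on $B$ with values in $\lieg$,
such that
\begin{enumerate}
\item $\omega$ maps each tangent space of $B$ isomorphically to $\lieg$;
\item $\omega$ takes the value $X$ on the fundamental vector field of
  $X \in \liep$;
\item $R_p^* \omega = \Ad p^{-1} \circ \omega$ for $p \in P$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{Killing field} on an open subset of $B$ is a vector field $Z$ with
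$L_Z \omega = 0$. A Killing field on an open set $O \subseteq M$ is the
projection of a $P$-invariant Killing field on $\pi^{-1}(O)$; its flow thus
consists of local automorphisms of the geometry.
\end{definition}

All data are at least $C^\infty$, and $n = \dim \lieg$. As in \cite{melnick},
$G$ is connected and no nontrivial normal subgroup of $G$ lies in $P$. This is
used only for the injectivity in lemma \ref{lemma.descent}.

\section{Structure equation in exponential coordinates}

For $X \in \lieg$, let $\wt{X}$ be the vector field with $\omega(\wt{X}) = X$,
and let $\varphi^t_X$ be its local flow. The \emph{curvature function}
$K : B \rightarrow \wedge^2 \lieg^* \otimes \lieg$ is given by
$$ K_b(X,Y) = d\omega_b(\wt{X},\wt{Y}) + [X,Y]. $$
Put $\exp_b X = \varphi^1_X(b)$, so that $\exp_b tX = \varphi^t_X(b)$. A
\emph{normal neighborhood} of $b$ is a set $N = \exp_b(D)$, where
$D \subset \lieg$ is an open ball about $0$ on which $\exp_b$ is a
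diffeomorphism. Every point has arbitrarily small normal neighborhoods.

\begin{lemma}[Cartan]
\label{lemma.cartan}
Suppose $\exp_b X$ is defined, and let $Y \in \lieg$. Then
$(\exp_b^* \omega)_X(Y) = J(1)$, where $J : [0,1] \rightarrow \lieg$ is the
solution of
\begin{equation}
\label{eqn.cartan}
J' = Y - [X,J] + K_{\exp_b tX}(X,J), \qquad J(0) = 0.
\end{equation}
\end{lemma}

\begin{Pf}
Let $h(t,s) = \exp_b (t(X + sY))$ for $0 \leq t \leq 1$ and $s$ small. Then
$$ h^* \omega = (X + sY) \, dt + J(t,s) \, ds $$
for a function $J$ with $J(0,s) = 0$ and $J(1,0) = (\exp_b^* \omega)_X(Y)$.
Evaluate $d(h^*\omega) = h^* d\omega$ on $(\partial_t, \partial_s)$ at $s=0$.
The left side is $\partial_t J - Y$, and the right side is
$K_{\exp_b tX}(X,J) - [X,J]$.
\end{Pf}

Let $N = \exp_b(D)$ be a normal neighborhood and let $A \in \lieg$. The
\emph{radial extension} of $A$ is the vector field $\wh{A}$ on $N$ defined by
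$$ \wh{A}(\exp_b X) = (\varphi^1_X)_* \wt{A}(b), \qquad X \in D. $$

\begin{proposition}
\label{prop.criterion}
A Killing field $Z$ on $N$ with $\omega_b(Z) = A$ must equal $\wh{A}$. The
field $\wh{A}$ is Killing if and only if $\wh{A}.K = 0$ on $N$.
\end{proposition}

\begin{Pf}
A Killing field annihilates $K$. It also commutes with each $\wt{X}$, so it is
invariant by the flows $\varphi^t_X$, and therefore it is the radial extension
of its value at $b$.

Now assume $\wh{A}.K = 0$. Let $b_u$ be a curve with $b_0 = b$ and initial
velocity $\wt{A}(b)$. Since $\exp_{b_u} X = \varphi^1_X(b_u)$, the maps
$\exp_{b_u} \circ \exp_b^{-1}$, defined near any given point of $N$ for small
$u$, form a deformation of the identity with initial velocity $\wh{A}$. Hence
$$ \dduzero \exp_{b_u}^* \omega = \exp_b^* (L_{\wh{A}} \, \omega),
\qquad
\dduzero K \circ \exp_{b_u} = (\wh{A}.K) \circ \exp_b = 0. $$
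Fix $X \in D$ and $Y \in \lieg$, and let $J_u$ solve (\ref{eqn.cartan}) with
$b_u$ in place of $b$. Differentiate this equation at $u=0$. The coefficient
$K$ contributes nothing, so $W = \dduzero J_u$ satisfies
$$ W' = -[X,W] + K_{\exp_b tX}(X,W), \qquad W(0) = 0. $$
Thus $W \equiv 0$. By lemma \ref{lemma.cartan},
$(\exp_b^* L_{\wh{A}} \, \omega)_X(Y) = W(1) = 0$. As $X$ and $Y$ were
arbitrary, $L_{\wh{A}} \, \omega = 0$ on $N$.
\end{Pf}

To apply the criterion, we follow $\wh{A}.f$ along a ray. For $X \in D$ and a
smooth function $f$ on $B$, put
$$ y_f(t) = (\wh{A}.f)(\exp_b tX) = \wt{A}(b).(f \circ \varphi^t_X),
\qquad 0 \leq t \leq 1. $$
The $t$-derivative of $f \circ \varphi^t_X$ is $(\wt{X}.f) \circ \varphi^t_X$,
so
\begin{equation}
\label{eqn.transport}
y_f' = y_{\wt{X}.f}, \qquad y_f(0) = (\wt{A}.f)(b).
\end{equation}

\section{Frobenius theorem}

For $m \geq 0$, let $\FF_m$ be the real vector space of functions on $B$
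spanned by the components of the derivatives
$$ \wt{X}_1 \cdots \wt{X}_j . K, \qquad 0 \leq j < m, \quad X_i \in \lieg, $$
and let $\FF_\infty = \bigcup_m \FF_m$. Thus $\FF_0 = 0$, the components of $K$
span $\FF_1$, and $\wt{X}.\FF_m \subseteq \FF_{m+1}$.

\begin{definition}
For $0 \leq m \leq \infty$, the space of \emph{Killing generators of order
$m$} at $b$ is
$$ \Kill^m(b) = \{ A \in \lieg \ : \ (\wt{A}.f)(b) = 0 \
\mbox{ for all } f \in \FF_m \}. $$
Its dimension is denoted $k_m(b)$, and $k = k_\infty$. We say that $A$
\emph{integrates} at $b$ if $A = \omega_b(Z)$ for a Killing field $Z$ near $b$.
\end{definition}

These are the Killing generators of \cite{melnick}. A Killing field annihilates
$K$ and commutes with the $\wt{X}$, so only elements of $\Kill^\infty(b)$ can
integrate.

The differentials at $b$ of the functions in $\FF_m$ form a space of dimension
$n - k_m(b)$. It follows that $k_m \leq k_m(b)$ near $b$. The equivariance of
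$\omega$ gives
$$ K_{bp}(X,Y) = \Ad p^{-1} K_b((\Ad p) X, (\Ad p) Y), \qquad
(R_p)_* \wt{X} = \wt{(\Ad p^{-1}) X}, $$
so composition with $R_p$ preserves $\FF_m$. Hence $k_m$ and $k$ are constant
on fibers, and we also regard them as functions on $M$. A point of $M$ is
\emph{regular} if $k$ is constant near it.

The germ of Killing field integrating $A$ is unique by proposition
\ref{prop.criterion}. The following standard lemma (compare
\cite[3.7]{melnick}, \cite{pecastaing}) transfers it to $M$.

\begin{lemma}
\label{lemma.descent}
Projection is a bijection from germs of Killing fields at $b$ to germs of
Killing fields at $\pi(b)$.
\end{lemma}

\begin{Pf}
Let $Z$ be Killing near $b$. Choose a section $\sigma : O \rightarrow B$
through $b$ and a connected open neighborhood $Q$ of the identity in $P$, with
$\sigma(O) Q$ in the domain of $Z$. Let $Z'$ be the $P$-invariant field on
$\pi^{-1}(O)$ equal to $Z$ along $\sigma(O)$. Both fields commute with the
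fundamental vector fields, so they agree on $\sigma(O)Q$. The form
$L_{Z'} \omega$ is $P$-equivariant and vanishes there, so it vanishes on
$\pi^{-1}(O)$. Thus projection is well defined, and it is onto by definition.

If $Z'$ projects to zero, then $a = \omega(Z')$ has values in $\liep$. Since
$K(X,\cdot) = 0$ for $X \in \liep$, by axioms 2 and 3, the equation
$(L_{Z'} \omega)(\wt{Y}) = 0$ reads $\wt{Y}.a = [a,Y]$. The values of $a$
therefore span an ideal of $\lieg$ inside $\liep$, which is zero by the
assumptions on $G/P$.
\end{Pf}

\begin{lemma}
\label{lemma.order}
Let $L \subseteq M$ be compact, and suppose each $x \in L$ has a neighborhood
on which $k \geq k(x)$. Then $L$ consists of regular points, and there is a
finite $m$ with $k_m = k$ on a neighborhood of $L$.
\end{lemma}

\begin{Pf}
For $x \in L$, the decreasing sequence $k_m(x)$ reaches $k(x)$ at some
$m = m(x)$. Near $x$,
$$ k(x) \leq k \leq k_{m(x)} \leq k_{m(x)}(x) = k(x), $$
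so equality holds throughout. Cover $L$ by finitely many such neighborhoods
and take the largest of the corresponding $m(x)$.
\end{Pf}

\begin{theorem}
\label{thm.analytic}
Let $(M,B,\omega)$ be real-analytic. Then every point of $M$ is regular, and
every $A \in \Kill^\infty(b)$ integrates, at every $b \in B$. If $M$ is
compact, there is a finite $m$ such that, for all $b \in B$, every
$A \in \Kill^m(b)$ integrates to a unique germ of Killing field at $b$, and
hence at $\pi(b)$.
\end{theorem}

\begin{Pf}
Let $A \in \Kill^\infty(b)$, let $N = \exp_b(D)$ be a normal neighborhood, and
let $X \in D$. For $f \in \FF_\infty$, the function $y_f$ is analytic, and
(\ref{eqn.transport}) gives
$$ y_f^{(j)}(0) = (\wt{A}.\wt{X}^j.f)(b) = 0 \qquad \mbox{for all } j \geq 0. $$
So $\wh{A}.f = 0$ on $N$. In particular $\wh{A}.K = 0$, and $\wh{A}$ is Killing
by proposition \ref{prop.criterion}.

We have also shown that the injective linear map
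$A \mapsto \omega(\wh{A}(\exp_b X))$ sends $\Kill^\infty(b)$ into
$\Kill^\infty(\exp_b X)$. Thus $k \geq k(b)$ on $N$. By lemma
\ref{lemma.order}, all points are regular, and when $M$ is compact there is a
finite $m$ with $\Kill^m = \Kill^\infty$ everywhere.
\end{Pf}

\section{Frobenius theorem in smooth case}

Without analyticity, a rank condition turns (\ref{eqn.transport}) into a finite
linear system.

\begin{proposition}
\label{prop.smooth}
Let $m$ be finite, and suppose that $k_m$ and $k_{m+1}$ are equal to the same
constant near $b$. Then every $A \in \Kill^m(b)$ integrates at $b$.
\end{proposition}

\begin{Pf}
Let $r = n - k_m(b)$, and choose $f_1, \ldots, f_r \in \FF_m$ with independent
differentials at $b$. Take a normal neighborhood $N = \exp_b(D)$ on which these
stay independent and $k_{m+1} = n - r$. On $N$, the differential of any
$f \in \FF_{m+1}$ is then a combination of $df_1, \ldots, df_r$ with smooth
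coefficients. For $X \in D$, this applies to $f = \wt{X}.f_i$, so
(\ref{eqn.transport}) takes the form
$$ y_{f_i}' = \sum_{j=1}^r a_{ij}(t) \, y_{f_j}, \qquad y_{f_i}(0) = 0. $$
The only solution is zero. Hence $\wh{A}$ annihilates the $f_i$ on $N$, and
with them all of $\FF_{m+1}$, which contains the components of $K$. By
proposition \ref{prop.criterion}, $\wh{A}$ is Killing.
\end{Pf}

\begin{theorem}
\label{thm.smooth}
Let $(M,B,\omega)$ be a $C^\infty$ Cartan geometry with regular set $U$.
\begin{enumerate}
\item For each compact $L \subseteq U$, in particular for each regular point,
  there is a finite $m$ such that, for all $b \in \pi^{-1}(L)$, every
  $A \in \Kill^m(b)$ integrates to a unique germ of Killing field at $b$, and
  hence at $\pi(b)$.
\item There is a subset of $U$, open and dense in $M$, over which the same
  conclusion holds with $m = n$.
\end{enumerate}
\end{theorem}

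\begin{Pf}
For (1), take $m$ from lemma \ref{lemma.order}. Near each point of $L$, the
functions $k_m$, $k_{m+1}$ and $k$ are equal and constant, so proposition
\ref{prop.smooth} applies.

For (2), let $U'$ be the open set of points near which, for some $m \leq n$,
the functions $k_m$ and $k_{m+1}$ are equal and constant. On such a
neighborhood all of $\Kill^m$ integrates. Therefore $\Kill^n \subseteq \Kill^m$
integrates, and $k = k_m$ is constant, so $U' \subseteq U$. In any nonempty open
subset of $M$, choose a point $x$ minimizing $k_0 + \cdots + k_{n+1}$. No term
exceeds its value at $x$ nearby, so all terms are constant near $x$. Because
$n = k_0 \geq \cdots \geq k_{n+1} \geq 0$, two consecutive terms are equal.
Thus $x \in U'$, and $U'$ is dense.
\end{Pf}

The compact set in (1) cannot be replaced by a component of $U$, even for an
analytic geometry.

\begin{example}
\label{ex.order}
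Let $G = \RR^2$ with basis $e_1, e_2$, let $P$ be trivial, and let
$B = M = \RR^2$. Put $\omega = (dx, e^{h(x)} dy)$, where
$$ h''(x) = \prod_{j \geq 1} \left( 1 - \frac{x^3}{j^3} \right)^j. $$
The product converges to an entire function with a zero of order exactly $j$ at
each positive integer $j$. Here $\wt{e}_1 = \partial_x$,
$\wt{e}_2 = e^{-h} \partial_y$, and $K(e_1,e_2) = h'(x) e_2$. So $\FF_m$ is
spanned by $h', \ldots, h^{(m)}$. Since $h''$ vanishes to infinite order
nowhere, $\Kill^\infty = \RR e_2$ at every point, and $U = M$ is connected. But
for each $m \geq 1$, the vector $e_1$ is a Killing generator of order $m$ at
$(m,0)$, and it does not integrate.
\end{example}

\section{Local automorphisms}

Lemma \ref{lemma.cartan} also yields the companion result \cite[3.8]{melnick},
without the Noetherian property of analytic sets that is invoked there. Call
$b, b' \in B$ \emph{$m$-related} if $f(b) = f(b')$ for all $f \in \FF_m$. Note
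that for $m \geq 1$ this includes the condition $K_b = K_{b'}$.

\begin{proposition}
Let $(M,B,\omega)$ be real-analytic and $L \subset B$ compact. There is a
finite $m$ such that, for all $m$-related $b,b' \in L$, the map
$\exp_{b'} \circ \exp_b^{-1}$ preserves $\omega$ near $b$.
\end{proposition}

\begin{Pf}
If $b$ and $b'$ are $\infty$-related, then $K_{\exp_b tX}$ and
$K_{\exp_{b'} tX}$ have the same Taylor series in $t$. Thus
$K \circ \exp_b = K \circ \exp_{b'}$ near $0$, and lemma \ref{lemma.cartan}
gives $\exp_b^* \omega = \exp_{b'}^* \omega$ there.

By compactness of $L \times L$, it remains to find, for each pair $(b,b')$, a
neighborhood and an $m$ such that $m$-related pairs in the neighborhood are
$\infty$-related. If $b$ and $b'$ are not $\infty$-related, then for some $m$
no nearby pair is $m$-related. If they are, the map
$\exp_{b'} \circ \exp_b^{-1}$ preserves $\omega$, hence each function in
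$\FF_\infty$, so we may assume $b' = b$. By theorem \ref{thm.analytic}, $k$ is
equal to a constant $n - r$ near $b$. Choose $f_1, \ldots, f_r$ in some $\FF_m$
with independent differentials at $b$, and complete them to coordinates on a
small cube about $b$. On this cube, the differential of any $f \in \FF_\infty$
is a combination of the $df_i$, so $f$ is a function of $f_1, \ldots, f_r$.
Therefore $m$-related points of the cube are $\infty$-related.
\end{Pf}

\end{document}
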